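\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ag}{\mathsf{Ag}}
\newcommand{\act}{\mathsf{Act}}
\newcommand{\goal}{\varPhi_{\mathsf G}}
\newcommand{\initial}{s_{\mathsf I}}
\newcommand{\pre}{\mathtt{pre}}
\newcommand{\rt}{\mathsf{root}}
\newcommand{\ta}{\mathsf{a}}
\newcommand{\tb}{\mathsf{b}}
\newcommand{\tc}{\mathsf{c}}
\newcommand{\opn}{\mathsf{open}}
\newcommand{\lst}{\mathsf{last}}
\newcommand{\ad}{\mathsf{add}}
\newcommand{\cls}{\mathsf{close}}
\newcommand{\remv}{\mathsf{rmv}}
\newcommand{\Sfour}{\mathsf{S4}}
\newcommand{\KTB}{\mathsf{KTB}}
\newcommand{\Sfive}{\mathsf{S5}}

\title{A Short Undecidability Proof for Plan Existence\\ at Modal Depth One}
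\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of the plan existence problem consists of an epistemic state, a finite set of epistemic actions, and a modal formula that is to be made true by applying these actions. Achilleos recently proved the problem undecidable for actions that have no postconditions and only preconditions of modal depth at most $1$. We give a short proof of this theorem, in which one reduction covers all the frame conditions at once.
\end{abstract}

\section{Introduction}

Epistemic Planning \cite{BA11,BCPS20} studies how to reach a goal that concerns what agents know or believe. Its framework comes from dynamic epistemic logic \cite{DHK07}. A situation is a pointed Kripke model, and an action is a pointed frame of \emph{events}. An event has a \emph{precondition}, which says where it can occur, and possibly \emph{postconditions}, which alter the propositional variables. The \emph{plan existence problem} is to decide whether some sequence of the available actions leads from a given situation to one where the goal holds.

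Bolander and Andersen showed that no algorithm solves this problem \cite{BA11}. Undecidability persists without postconditions \cite{AB13}, even if the preconditions have modal depth at most $2$ \cite{CMS16}. It also holds for depth $1$ when propositional postconditions are available \cite{LPS18,BCPS20}. In contrast, actions that mention only propositional formulas give a decidable problem \cite{YWL13}. Achilleos \cite{Ach26} settled the remaining case with the following theorem.

\begin{theorem}[Achilleos]\label{thm:main}
Plan existence is undecidable for actions without postconditions whose preconditions have modal depth at most $1$. This holds under each of the following restrictions on the initial state and the actions:
\begin{description}
\item[$(\Sfour)$] there is one agent, and all relations are reflexive and transitive;
\item[$(\KTB)$] there is one agent, and all relations are reflexive and symmetric;
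\item[$(\Sfive)$] there is a fixed number of agents, at least two, and all relations are equivalences.
\end{description}
Hence it also holds under any weaker frame conditions.
\end{theorem}

\paragraph*{Our contribution}
We give a simpler proof of Theorem~\ref{thm:main}, assuming only the undecidability of Post's Correspondence Problem (PCP). The proof in \cite{Ach26} has four constructions: one for arbitrary frames and one for each case above. It computes updates up to bisimulation, and it needs auxiliary worlds and an analysis of failed states to keep a record of wrong moves. We use one construction, with the same worlds, events, preconditions and goal in all three cases. It needs neither bisimulations nor a record of failure.

\paragraph*{Our reduction}
Two ideas account for the savings. First, we give the worlds and events \emph{levels} in $\mathbb N$ and read the accessibility relations off the levels. The frame conditions then matter only through a few facts about $\mathbb N$. Second, an attempt to remove the wrong letter from a word simply does nothing. A clock limits the number of attempts, so a successful plan cannot afford to waste one.

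The outline of the reduction is due to Achilleos \cite{Ach26}: build the two sides of a PCP sequence as paths, and then erase them together from their far ends. From him we also take the use of a cluster of worlds as a source of new letters, the placement of this cluster next to the root (his transitive case), and the use of extra labels to orient a path. Chains of worlds along which agents alternate appear earlier in \cite{BA11,AB13}. Certifying an unreliable computation by an exact count is a familiar device for lossy counter machines \cite{May03}, and relaxing equality in PCP to the subsequence order is the subject of \cite{CS07}.

Section~\ref{sec:back} fixes the definitions, Section~\ref{sec:proof} contains the whole proof, and Section~\ref{sec:conc} has some closing remarks.

\section{Background}\label{sec:back}

Fix a finite set of agents $\ag=\{1,2,\dots,|\ag|\}$. Formulas are built from propositional variables with the Boolean connectives and the operators $K_i$, $i\in\ag$. Their \emph{modal depth} is the maximal nesting of these operators. An \emph{epistemic state} $s=(W,(R_i)_{i\in\ag},V,w)$ has a finite set $W$ of worlds, relations $R_i\subseteq W^2$, a set $V(u)$ of true variables for each world $u$, and a designated world $w$. The formula $K_i\varphi$ holds at $u$ when $\varphi$ holds at all $R_i$-successors of $u$, and $s\models\varphi$ means that $\varphi$ holds at $w$. We use the abbreviation
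\[
\Diamond\varphi=\bigvee_{i\in\ag}\neg K_i\neg\varphi ,
\]
which has modal depth $1$ when $\varphi$ is propositional.

An \emph{epistemic action} $\alpha=(E,(Q_i)_{i\in\ag},\pre,e)$ has a finite set $E$ of events, relations $Q_i\subseteq E^2$, a formula $\pre(d)$ for each event $d$, and a designated event $e$. It \emph{applies} to $s$ if $s\models\pre(e)$. The result $s\times\alpha$ then has as worlds the pairs $(u,d)$ such that $\pre(d)$ holds at $u$. The pair $(u,d)$ has valuation $V(u)$, the designated world is $(w,e)$, and agent $i$ relates $(u,d)$ to $(u',d')$ exactly when $u\,R_i\,u'$ and $d\,Q_i\,d'$.

The \emph{announcement} of $\varphi$ is the action with one event, related to itself for every agent, whose precondition is $\varphi$. Its effect is to delete the worlds where $\varphi$ is false.

\begin{definition}[Plan Existence Problem]
The input is an epistemic state $\initial$, a finite set $\act$ of actions with preconditions of modal depth at most $1$, and a formula $\goal$. The question is whether there is a \emph{plan}: a sequence $\alpha_1\cdots\alpha_r\in\act^*$ such that $\initial\times\alpha_1\times\cdots\times\alpha_r$ is defined and satisfies $\goal$.
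\end{definition}

\paragraph*{Frame conditions}
Applying an action preserves each of reflexivity, symmetry and transitivity, provided the action has that property too. It is therefore enough to impose the conditions of Theorem~\ref{thm:main} on $\initial$ and $\act$. Announcements meet all of them.

\paragraph*{Post's Correspondence Problem and the outline of the reduction}
Given \emph{blocks} $(a_1,b_1),\dots,(a_n,b_n)$ of words over $\{0,1\}$, it is undecidable whether $a_{i_1}\cdots a_{i_k}=b_{i_1}\cdots b_{i_k}$ for some non-empty sequence of indices \cite{Post46}. We use the variant in which a last block $(a_0,b_0)$ is also given, and a \emph{match} is a possibly empty sequence $i_1,\dots,i_k\in\{1,\dots,n\}$ with
\[
a_{i_1}\cdots a_{i_k}a_0=b_{i_1}\cdots b_{i_k}b_0 .
\]
The existence of a match is undecidable, since trying each of the $n$ blocks as $(a_0,b_0)$ would solve the original problem.

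Fix such an instance $B$. Replacing every letter by eight copies of itself does not change the matches, so we assume that this has been done. For $0\le i\le n$, put
\[
c_i=0^{(|a_i|+|b_i|)/2}.
\]
The lengths of all $a_i$, $b_i$ and $c_i$ are then multiples of $4$.

Our states store three words. In the first stage of a plan, each step prefixes them with $a_i$, $b_i$ and $c_i$ for some $i$. In the second stage, each step names a bit, removes it from the end of the first two words wherever it is the last letter, and shortens the third word, the \emph{clock}. The goal is to empty the first two words in the time that the clock allows.

\section{Plan Existence is Undecidable in All Three Cases}\label{sec:proof}

\subsection{The Levels}

We call the elements of $\mathbb N=\{0,1,2,\dots\}$ \emph{levels}, and give each agent a relation $\rho$ on them.
\begin{description}
\item[$(\Sfour)$] $\ell\,\rho\,\ell'$ if and only if $\ell\le\max(\ell',1)$. This is the usual order with $0$ and $1$ made equivalent.
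\item[$(\KTB)$] $\ell\,\rho\,\ell'$ if and only if $|\ell-\ell'|\le 1$.
\item[$(\Sfive)$] For agent $1$, $\rho$ has the equivalence classes $\{0,1\},\{2,3\},\{4,5\},\dots$. For every other agent, it has the classes $\{0\},\{1,2\},\{3,4\},\dots$.
\end{description}
Say that $\ell$ \emph{sees} $\ell'$ if $\ell\,\rho\,\ell'$ for some agent. In all three cases,
\begin{equation}\label{eq:sees}
\ell \text{ sees } \ell+1;\qquad
\ell \text{ sees no level below } \ell-1;\qquad
\ell \text{ sees } 0 \text{ if and only if } \ell\le 1 .
\end{equation}
A model or action is \emph{layered} if each of its worlds or events has a level, and each agent relates two of them exactly when that agent's $\rho$ relates their levels. Layered structures inherit the required frame conditions from the relations $\rho$.

The next lemma describes the insertion of $m$ new levels after level $1$. It is the last place where we distinguish between the three cases.

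\begin{lemma}\label{lem:levels}
Let $m\ge 0$ be even, and define $f,g:\mathbb N\to\mathbb N$ by
\[
\begin{array}{c|cc|ccc|cccc}
\ell    & 0 & 1 & 2 & \cdots & m+1 & m+2 & m+3 & m+4 & \cdots\\ \hline
f(\ell) & 0 & 1 & 1 & \cdots & 1   & 2   & 3   & 4   & \cdots\\
g(\ell) & 0 & 1 & 2 & \cdots & m+1 & m+2 & m+2 & m+2 & \cdots
\end{array}
\]
where the middle part is absent if $m=0$. For the relation $\rho$ of any agent,
\[
\ell\,\rho\,\ell' \quad\Longleftrightarrow\quad f(\ell)\,\rho\,f(\ell')\ \text{ and }\ g(\ell)\,\rho\,g(\ell').
\]
\end{lemma}

\begin{proof}
Consider case $(\Sfour)$. Both maps are non-decreasing and fix $0$ and $1$, so they preserve $\rho$. Suppose that $\ell\,\rho\,\ell'$ fails, that is, $\ell\ge2$ and $\ell>\ell'$. If $\ell\le m+2$, then $g$ fixes $\ell$ and $\ell'$. Otherwise, $f(\ell)\ge 2$ and $f(\ell)>f(\ell')$. Either way, the right-hand side fails.

In the other two cases, $\rho$ is reflexive and symmetric, so we may assume $\ell<\ell'$. Moreover, $\rho$ relates no levels at distance $2$ or more, and whether it relates $p$ to $p+1$ depends only on the parity of $p$. Let $h=g$ if $\ell\le m$, and $h=f$ otherwise. If $\ell'\ge\ell+2$, then $h(\ell')\ge h(\ell)+2$, so both sides fail. If $\ell'=\ell+1$, then each of $f,g$ sends $(\ell,\ell')$ either to a pair $(p,p)$ or to a pair $(p,p+1)$ with $p\equiv\ell\pmod 2$, and $h$ does the latter. So the two sides agree.
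\end{proof}

\subsection{The Epistemic States}

We use ten variables: $\rt$, the \emph{tracks} $\ta,\tb,\tc$, the \emph{bits} $0,1$, and the \emph{colours} $\kappa_0,\dots,\kappa_3$. Indices of colours are read modulo $4$. We write $u[j]$ for the $j$th letter of a word $u$.

\begin{definition}
For a track $t$ and $u\in\{0,1\}^*$, we define two layered models (Figure~\ref{fig:paths}). In both, level $0$ consists of one world, the \emph{root}, with valuation $\{\rt\}$.
\begin{itemize}
\item The \emph{path} $P_t(u)$ has, for $1\le j\le|u|$, one world at level $j$, with valuation $\{t,u[j],\kappa_j\}$.
\item The \emph{open path} $O_t(u)$ has eight worlds at level $1$, called the \emph{pool}, one for each valuation $\{t,x,\kappa_k\}$ with $x$ a bit and $\kappa_k$ a colour. For $1\le j\le|u|$, it has one world at level $j+1$, with valuation $\{t,u[j],\kappa_{j+1}\}$.
\end{itemize}
\end{definition}

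\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=2.2cm,y=1cm,
  w/.style={draw,rounded corners,minimum height=6.5mm,minimum width=15mm}]
\node at (-0.9,0.8) {level};
\foreach \i in {0,1,2,3} \node at (\i,0.8) {$\i$};
\node at (-0.9,0) {$O_t(u)$};
\node[w] (o0) at (0,0) {$\rt$};
\node[w,double] (o1) at (1,0) {pool};
\node[w] (o2) at (2,0) {$u[1],\kappa_2$};
\node[w] (o3) at (3,0) {$u[2],\kappa_3$};
\node (o4) at (3.9,0) {$\cdots$};
\draw (o0)--(o1); \draw (o1)--(o2); \draw (o2)--(o3); \draw (o3)--(o4);
\node at (-0.9,-1) {$P_t(0u)$};
\node[w] (p0) at (0,-1) {$\rt$};
\node[w] (p1) at (1,-1) {$0,\kappa_1$};
\node[w] (p2) at (2,-1) {$u[1],\kappa_2$};
\node[w] (p3) at (3,-1) {$u[2],\kappa_3$};
\node (p4) at (3.9,-1) {$\cdots$};
\draw (p0)--(p1); \draw (p1)--(p2); \draw (p2)--(p3); \draw (p3)--(p4);
\end{tikzpicture}
\caption{An open path, and the path that remains when only one world of its pool is kept. The lines join consecutive levels; the accessibility relations are given by $\rho$.}
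\label{fig:paths}
\end{figure}

\begin{definition}
Let $u_\ta,u_\tb\in\{0,1\}^*$ and $u_\tc\in 0^*$. A state has the \emph{form} $O(u_\ta,u_\tb,u_\tc)$ if
\begin{itemize}
\item each world other than the designated one satisfies exactly one of $\ta,\tb,\tc$; and
\item for each track $t$, the submodel on the designated world and the worlds satisfying $t$ is isomorphic to $O_t(u_t)$, with the designated world as the root.
\end{itemize}
The form $P(u_\ta,u_\tb,u_\tc)$ is defined likewise from the paths $P_t(u_t)$.
\end{definition}

The level of a world in such a state is its level under these isomorphisms. Edges between different tracks are left unspecified, because none of our formulas depends on them.

The initial state $\initial$ is the layered model that consists of the worlds of $O_\ta(a_0)$, $O_\tb(b_0)$ and $O_\tc(c_0)$ at their given levels, with the three roots identified and designated. It has the form $O(a_0,b_0,c_0)$.

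\subsection{The Epistemic Actions}

We need two more formulas of modal depth $1$:
\[
\opn=\Diamond(\tc\land 1),\qquad
\lst=\bigvee_{t\in\{\ta,\tb,\tc\}}\ \bigvee_{k=0}^{3}\bigl(t\land\kappa_k\land\neg\Diamond(t\land\kappa_{k+1})\bigr).
\]

\begin{lemma}\label{lem:tests}
In a state of the form $O(u_\ta,u_\tb,u_\tc)$ or $P(u_\ta,u_\tb,u_\tc)$, for each track $t$:
\begin{enumerate}
\item a $t$-world satisfies $\Diamond\rt$ if and only if its level is $1$;
\item the root satisfies $\Diamond t$ if and only if there is a $t$-world;
\item the root satisfies $\opn$ if and only if the form is $O$;
\item if the form is $P$, a $t$-world satisfies $\lst$ if and only if its level is $|u_t|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{eq:sees}, which gives item 1 directly. Item 2 holds because the root sees level $1$. So does item 3, since $u_\tc\in0^*$ implies that $\tc\land1$ holds only in the pool of track $\tc$. For item 4, a $t$-world at level $j<|u_t|$ sees the $t$-world at level $j+1$, which has the next colour. The $t$-world at level $j=|u_t|$ sees $t$-worlds only at levels $j-1$ and $j$, and neither $\kappa_{j-1}$ nor $\kappa_j$ is $\kappa_{j+1}$.
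\end{proof}

\subsubsection{Prefixing a Block}

Let $1\le i\le n$, and write $(v_\ta,v_\tb,v_\tc)=(a_i,b_i,c_i)$. The action $\ad_i$ is layered and has the following events, of which the first is designated.
\[
\begin{array}{l|l|l}
\text{event} & \text{level} & \text{precondition}\\ \hline
e_0 & 0 & \rt\land\opn\\
e_1 & 1 & \neg\rt\land\Diamond\rt\\
e_{t,j}\ \text{ for each track $t$ and } 1\le j\le|v_t| & j+1 & t\land v_t[j]\land\kappa_{j+1}\land\Diamond\rt\\
e_{t}\ \text{ for each track $t$} & |v_t|+2 & t\land\neg\Diamond\rt
\end{array}
\]

\begin{lemma}\label{lem:add}
If $s$ has the form $O(u_\ta,u_\tb,u_\tc)$, then $\ad_i$ applies to $s$, and $s\times\ad_i$ has the form $O(a_iu_\ta,b_iu_\tb,c_iu_\tc)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tests}, the action applies, and the root is paired only with $e_0$. Give this pair level $0$. Fix a track $t$ and let $m=|v_t|$. By Lemma~\ref{lem:tests}(1), the $t$-worlds of $s\times\ad_i$ are the following pairs, to which we also give levels:
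\begin{itemize}
\item each of the eight pool worlds with $e_1$, at level $1$;
\item for $1\le j\le m$, the pool world $\{t,v_t[j],\kappa_{j+1}\}$ with $e_{t,j}$, at level $j+1$;
\item for $1\le j\le|u_t|$, the world $\{t,u_t[j],\kappa_{j+1}\}$ of level $j+1$ with $e_t$, at level $m+j+1$.
\end{itemize}
Since $4$ divides $m$, these are the levels and valuations of $O_t(v_tu_t)$. A pair at level $\ell$ consists of a world of level $f(\ell)$ and an event of level $g(\ell)$, with $f$ and $g$ as in Lemma~\ref{lem:levels}. By that lemma, an agent relates two of these pairs exactly when its $\rho$ relates their levels. So the relations are also those of $O_t(v_tu_t)$.
\end{proof}

\subsubsection{Closing the Paths}

The action $\cls$ is the announcement of
\[
(\rt\land\opn)\ \lor\ \bigl(\neg\rt\land(\Diamond\rt\to(0\land\kappa_1))\bigr).
\]

\begin{lemma}\label{lem:close}
If $s$ has the form $O(u_\ta,u_\tb,u_\tc)$, then $\cls$ applies to $s$, and $s\times\cls$ has the form $P(0u_\ta,0u_\tb,0u_\tc)$.
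\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tests}, the worlds deleted on track $t$ are exactly the pool worlds other than $\{t,0,\kappa_1\}$, and the root is kept.
\end{proof}

\subsubsection{Removing Letters against the Clock}

For a bit $x$, the action $\remv_x$ is the announcement of
\[
(\rt\land\neg\opn\land\Diamond\tc)\ \lor\ \bigl(\neg\rt\land\neg(\lst\land(x\lor\tc))\bigr).
\]
Let $u/x$ be $u$ without its last letter if $u$ ends in $x$, and $u$ itself otherwise.

\begin{lemma}\label{lem:remove}
If $s$ has the form $P(u,v,0^d)$, then $\remv_x$ applies to $s$ if and only if $d\ge1$. In that case, $s\times\remv_x$ has the form $P(u/x,\,v/x,\,0^{d-1})$.
\end{lemma}

\begin{proof}
Items 2 and 3 of Lemma~\ref{lem:tests} give the first claim. By item 4, the action deletes the last world of track $\tc$, and deletes the last world of track $\ta$ or $\tb$ exactly when its bit is $x$. All other worlds are kept.
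\end{proof}

\subsection{Completing the Reduction}

Let
\[
\act=\{\ad_1,\dots,\ad_n,\cls,\remv_0,\remv_1\}
\qquad\text{and}\qquad
\goal=\neg\Diamond(\ta\lor\tb).
\]

\begin{theorem}\label{thm:reduction}
The instance $(\initial,\act,\goal)$ has a plan if and only if $B$ has a match.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:tests}(3), no $\remv_x$ applies to a state of form $O$, and neither $\ad_i$ nor $\cls$ applies to a state of form $P$. By Lemma~\ref{lem:tests}(2), the goal fails in every state of form $O$, and it holds in a state of form $P$ exactly when the first two words are empty. Lemmas~\ref{lem:add}--\ref{lem:remove} now show that every plan can be written as
\[
\ad_{i_k}\cdots\ad_{i_1}\ \cls\ \remv_{x_r}\cdots\remv_{x_1}.
\]
Consider any sequence of this shape. Put $u=0\,a_{i_1}\cdots a_{i_k}a_0$ and $v=0\,b_{i_1}\cdots b_{i_k}b_0$, so that $i_1,\dots,i_k$ is a match if and only if $u=v$. The actions up to and including $\cls$ all apply. By the choice of the words $c_i$, they lead to a state of the form
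\[
P(u,v,0^d),\qquad\text{where } d=(|u|+|v|)/2 .
\]

If $u=v$, choose $x_1\cdots x_r=u$. Then $r=d$, so by Lemma~\ref{lem:remove} all the removals apply, and they empty both words. Thus a match gives a plan.

Conversely, suppose that the sequence is a plan. All its removals apply, so $r\le d$. They empty $u$ and $v$, so both words are subsequences of $x_1\cdots x_r$. In particular $|u|,|v|\le r$, whereas $|u|+|v|=2d\ge2r$. Hence $|u|=|v|=r$, and so $u=x_1\cdots x_r=v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each of the three cases, $(\initial,\act,\goal)$ is computable from $B$. There are no postconditions, and every precondition has modal depth at most $1$. The initial state and the actions $\ad_i$ are layered, and the other actions are announcements, so the frame conditions hold. By Theorem~\ref{thm:reduction}, an algorithm for plan existence would decide whether $B$ has a match, which is impossible.
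\end{proof}

\section{Conclusions}\label{sec:conc}

One reduction suffices for all the undecidable cases of \cite{Ach26}. It uses ten propositional variables and a fixed goal of modal depth $1$, and all its actions other than the $\ad_i$ are announcements from a fixed list of three.

\paragraph*{The decidable case}
Among the combinations of reflexivity, symmetry, transitivity and the Euclidean property, Theorem~\ref{thm:main} leaves out only those that give a single agent a Euclidean relation. Achilleos \cite{Ach26} observes that plan existence is then $\mathsf{NP}$-complete. Our construction stops at the same point: a Euclidean relation on the levels cannot satisfy \eqref{eq:sees} on its own, because level $1$ sees both $0$ and $2$, which would force $2$ to see $0$.

\end{document}
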